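\documentclass[10pt]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{fact}{Fact}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\st}{\mathrm{state}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\wstart}{\mathsf{start}}
\newcommand{\wcopy}{\mathsf{copy}}
\newcommand{\wstep}{\mathsf{step}}
\newcommand{\Mmax}{M^{\uparrow}}

\title{Opacity Control with Imperfect Information:\\ the Border of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the control of opacity in finite discrete-event systems. A supervisor observes some events of a plant and may disable some of those she observes. She must prevent several attackers from ever being certain that the plant is in a secret state. Each attacker observes his own set of events and \emph{knows the supervisor}, so that disabling one run may expose another. Algorithms were known for one attacker whose observation is comparable with the supervisor's, and for restricted families of several attackers.

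We determine which inclusion patterns between the observations make the problem decidable. It is decidable if every attacker is comparable with the supervisor and those who see less than she does form a chain. The most permissive supervisor is then finite-state, and non-blocking control with $h$ levels of observation is $h$-\textsc{ExpTime}-complete. For every other pattern the problem is $\Sigma^1_1$-complete, and it remains undecidable for finite-state supervisors. In particular it is undecidable for a single attacker whose observation is incomparable with the supervisor's.
\end{abstract}

\section{Introduction}

Supervisory control \cite{RW87} asks how to restrict a given system, the plant, so that it meets a specification. For confidentiality, a standard specification is \emph{opacity} \cite{BKMR08,JLF16}: every run that ends in a secret state must look, to an attacker, like some run that does not. Opacity of a finite plant is checked by a subset construction.

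Enforcing it is harder, for two reasons. First, a security guarantee should not rely on hiding the design, so the attacker is assumed to know the supervisor. His knowledge then depends on the very supervisor we are looking for. Second, the supervisor and the attackers usually have different sensors, and none of them need be able to tell what the others have seen. The known algorithms avoid one of these difficulties, by restricting the observations or the secrets, or by assuming that the attacker ignores the supervisor. To our knowledge, decidability has remained open both for one attacker whose observation is incomparable with the supervisor's, the case not covered by \cite{DDM08,DDM10}, and for the \emph{concurrent secrets} of \cite{BBBCD07}.

In this paper we answer both questions, under the usual assumption that the supervisor observes the events she controls. If every attacker is comparable with the supervisor, and those who see less than she does form a chain, then the most permissive supervisor is finite-state and computable (Theorem~\ref{theo:ordered}). Each level of observation costs one exponential, and this is optimal (Theorem~\ref{theo:lower}). For every other inclusion pattern the problem is undecidable, and not even arithmetical (Theorem~\ref{theo:border}).
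\smallskip

\noindent{\bf Related work.} Badouel \emph{et al.} \cite{BBBCD07} consider several attackers and a fully informed supervisor. They show that an optimal control exists but need not be regular, and they give sufficient conditions for computing it. Dubreil, Darondeau and Marchand \cite{DDM08,DDM10} compute it for one attacker comparable with the supervisor. These are the closest results. Yin and Lafortune \cite{YL16} allow unobservable controllable events when both parties have the same observation, and Xie, Yin and Li \cite{XYL22} introduce non-deterministic supervisors. Tong \emph{et al.} \cite{TLSG18} treat incomparable observations for an attacker who does not know the supervisor.

Ordered information is a familiar source of decidability in games \cite{PR79,CD14}. It does not suffice for synthesis from general epistemic specifications \cite{vdMW05}. Nested sets of states appear in \cite{PR79,vdM98,BDS25}. We also borrow the elimination method of Pratt \cite{Pratt79}, the nested counters of Stockmeyer \cite{Sto74}, and the idea of passing a computation back and forth between two observers, as in van der Meyden's undecidability proof for common knowledge \cite{vdM98}.

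\noindent{\bf Comparison with the work of Gripon and Serre \cite{GS}.} Our positive results follow their solution of stochastic games with imperfect information on both sides. They add a player's knowledge to the state, and show that if she can win almost surely then she does so by playing \emph{all} actions that keep her knowledge in the winning region. Opacity rewards the same behaviour, since every additional run may serve as an alibi for another. However, in their games knowledge can be computed without knowing the strategy, and here it cannot. We therefore let the arena \emph{guess} the knowledge, and require each guess to be justified by runs that are actually allowed. Our lower bound iterates the device of their hardness proof, in which one party secretly marks a tape cell and another secretly marks a bit of its address.

\section{Definitions}

\subsection{Plants and Supervisors}

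A \defin{plant} is a deterministic finite automaton $G=(Q,\Sigma,\delta,q_0,F)$ with a partial transition function. Its letters are called events and the states of $F$ are final. We write $\delta(w)$ for the state reached from $q_0$ by $w$, and $L$ for the set of words for which it is defined.

There are $k+1$ \defin{parties}: the supervisor $0$ and the attackers $1,\dots,k$. Party $i$ observes a set $O_i\subseteq\Sigma$ of events, and $\pi_i$ is the projection that erases all other events. A set $\Sigma_c\subseteq O_0$ of events is \defin{controllable}. Attacker $i$ has a \defin{secret} $S_i\subseteq Q$. (Secrets given as regular languages reduce to this case by a product.)

A \defin{supervisor} is a function $f:O_0^*\to 2^{\Sigma_c}$. It is \defin{finite-state} if a finite automaton with output computes it. Its \defin{closed loop} $L_f$ is the set of $w\in L$ such that $e\in f(u)$ whenever $ue$ is a prefix of $\pi_0(w)$ and $e\in\Sigma_c$. The following description is classical \cite{LW88}.

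\begin{lemma}\label{lemma:closedloop}
A language $M\subseteq L$ is a closed loop if and only if:
\begin{itemize}
\item[(P)] $M$ contains $\epsilon$ and is prefix-closed;
\item[(C)] if $w\in M$, $e\notin\Sigma_c$ and $we\in L$, then $we\in M$;
\item[(N)] if $w\in M$, $w'\in L$ and $\pi_0(w')=\pi_0(w)$, then $w'\in M$.
\end{itemize}
If $M$ is also regular, it is the closed loop of a finite-state supervisor.
\end{lemma}

\begin{proof}
Every $L_f$ has these properties. Conversely, let $f(u)=\{e\in\Sigma_c\mid ue\in\pi_0(M)\}$, which is finite-state if $M$ is regular. By (P), $M\subseteq L_f$. If $we\in L_f$ and $w\in M$, then $we\in M$, by (C) when $e\notin\Sigma_c$ and by (N) otherwise. Hence $L_f\subseteq M$ by induction.\qed
\end{proof}

\subsection{Objectives}

A \defin{solution} is a closed loop $M$ that is opaque and non-blocking:
\begin{itemize}
\item[(O)] for every attacker $i$ and every $w\in M$, there is $w'\in M$ with $\pi_i(w')=\pi_i(w)$ and $\delta(w')\notin S_i$;
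\item[(B)] every $w\in M$ is a prefix of some $w'\in M$ with $\delta(w')\in F$.
\end{itemize}
Condition (B) is void when $F=Q$. The \defin{opacity control problem} asks whether a solution exists. All five conditions are preserved by unions. Hence, if there is a solution, there is a largest one, denoted $\Mmax$.

\begin{example}
Let $L$ consist of the prefixes of $cab$ and $da$, with $F=Q$. The supervisor sees everything and controls $c$ and $d$. One attacker sees $a$ and $b$, and his secret consists of the states reached by $cab$ and $da$. The observation $ab$ reveals the secret, so $c$ must be disabled. This removes $ca$, the only alibi of $da$, so $d$ must be disabled too. Thus $\Mmax=\{\epsilon\}$.
\end{example}

An instance is \defin{ordered} if every $O_i$ contained in $O_0$, including $O_0$ itself, is comparable for inclusion with every $O_j$. Its \defin{height} is the number of distinct sets $O_i\subseteq O_0$ other than $\Sigma$, plus one if some attacker has $O_0\subsetneq O_i\subsetneq\Sigma$.

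\section{Knowledge Arena}\label{section:arena}

In this section we assume that all the sets $O_i$ belong to a chain $\Sigma=\Gamma_0\supsetneq\Gamma_1\supsetneq\dots\supsetneq\Gamma_h$. The \defin{level} of party $i$ is the index $j$ with $O_i=\Gamma_j$, and $m$ denotes the level of the supervisor. We write $w\sim_j w'$ if $w$ and $w'$ have the same projection on $\Gamma_j$.

Let $D_0=Q$ and $D_j=\{(d,K)\mid d\in K\subseteq D_{j-1}\}$. A \defin{node} is an element $t=(q,K_1,\dots,K_h)$ of $D_h$, and $\st(t)=q$. The set $K_j$ stands for what is known at level $j$ about the state and about the knowledge of the better informed levels. Numbering the components from $0$, we write $t\equiv_j t'$ if $t$ and $t'$ agree on components $j,\dots,h$. In particular $\equiv_0$ is equality. An \defin{edge} is a triple $(t,e,t')$ such that $\delta(\st(t),e)=\st(t')$, and $t\equiv_j t'$ for all $j$ with $e\notin\Gamma_j$. Nodes and edges form the \defin{knowledge arena}.

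A \defin{region} consists of a set $V$ of nodes, a set $E$ of edges between them, and a set $I\subseteq V$ of nodes with state $q_0$, subject to the conditions below. In them, paths use edges of $E$, while $s$ and $s'$ range over \emph{all} nodes.
\begin{itemize}
\item[(R1)] If $t\in V$, $e\notin\Sigma_c$ and $\delta(\st(t),e)$ is defined, then some edge of $E$ labelled $e$ leaves $t$.
\item[(R2)] If $t\in V$ and attacker $i$ has level $j$, then $\st(s)\notin S_i$ for some $s\equiv_j t$.
\item[(R3)] From every $t\in V$, some path leads to a node whose state is final.
\item[(R4)] If $t\in I$ and $s'\equiv_j t$, then some path with a label $\sim_j\epsilon$ leads from $I$ to $s'$. If $(t,e,t')\in E$, $e\in\Gamma_j$ and $s'\equiv_j t'$, then some path with a label $\sim_j e$ leads from some $s\equiv_j t$ to $s'$.
\item[(R5)] If $(t,e,t')\in E$, $e\in O_0$, $s\equiv_m t$ and $\delta(\st(s),e)$ is defined, then $(s,e,s')\in E$ for some $s'\equiv_m t'$.
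\end{itemize}
Condition (R4) says that whatever a party considers possible can really happen. The \defin{language} of a region is the set of labels of its paths that start in $I$.

\begin{proposition}\label{prop:sound}
The language $M$ of a region with $I\neq\emptyset$ is a solution.
\end{proposition}

\begin{proof}
Say that $w$ \emph{reaches} $t$ if a path labelled $w$ leads from $I$ to $t$. In that case $\delta(w)=\st(t)$. Hence $M\subseteq L$ and (P) holds, (C) follows from (R1), and (B) follows from (R3).

For (O), we claim that if $w$ reaches $t'$ and $s'\equiv_j t'$, then some $w'\sim_j w$ reaches $s'$. For $w=\epsilon$ this is the first part of (R4). Otherwise let $w=ve$, and let $(t,e,t')$ be the last edge of the path. If $e\notin\Gamma_j$, then $s'\equiv_j t$ and the induction hypothesis for $v$ applies. If $e\in\Gamma_j$, then (R4) gives a path with a label $\sim_j e$ from some $s\equiv_j t$ to $s'$, and by induction some $v'\sim_j v$ reaches $s$. This proves the claim, and (O) follows by (R2).

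For (N), we show by induction on $|w'|$ that if $w$ reaches $t$, $w'\in L$ and $w'\sim_m w$, then $w'$ reaches some node $\equiv_m t$. If $w'=\epsilon$, the first node of the path of $w$ will do. Let $w'=v'e$. If $e\notin O_0$, then $v'$ reaches some node $\equiv_m t$. As $e$ is uncontrollable, (R1) extends this path by an edge, which stays in the same $\equiv_m$-class. If $e\in O_0$, write $w=vez$ with $v\sim_m v'$ and $z\sim_m\epsilon$, and let $(t_1,e,t_2)$ be the edge used after $v$. Then $t_2\equiv_m t$. By induction $v'$ reaches some $s\equiv_m t_1$, and (R5) gives an edge $(s,e,s')$ with $s'\equiv_m t_2$.\qed
\end{proof}

Conversely, let $M$ be a solution. For $w\in M$ put $\kappa_0(w)=\delta(w)$ and
$$K_j(w)=\{\kappa_{j-1}(w')\mid w'\in M,\ w'\sim_j w\},\qquad \kappa_j(w)=(\kappa_{j-1}(w),K_j(w)).$$
The node $\kappa(w)=\kappa_h(w)$ is the \defin{knowledge} after $w$ in $M$.

\begin{fact}\label{fact:classes}
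For $w\in M$, the $\equiv_j$-class of $\kappa(w)$ is $\{\kappa(w')\mid w'\in M,\ w'\sim_j w\}$.
\end{fact}

\begin{proof}
This is trivial for $j=0$, so let $j\geq1$. Since the alphabets form a chain, $w'\sim_j w$ implies $w'\sim_l w$, and so $K_l(w')=K_l(w)$, for all $l\geq j$. This gives one inclusion. If $t\equiv_j\kappa(w)$, then by the definition of $D_j$ the components $0,\dots,j-1$ of $t$ form an element of $K_j(w)$. This element is $\kappa_{j-1}(w')$ for some $w'\sim_j w$ in $M$, and then $t=\kappa(w')$.\qed
\end{proof}

\begin{proposition}\label{prop:complete}
For every solution $M$, the sets $V=\kappa(M)$, $I=\{\kappa(\epsilon)\}$ and $E=\{(\kappa(w),e,\kappa(we))\mid we\in M\}$ form a region whose language contains $M$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:classes} the elements of $E$ are edges. Each $w\in M$ labels a path from $\kappa(\epsilon)$ to $\kappa(w)$. Conditions (R1), (R2) and (R3) follow from (C), (O) and (B).

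For (R4), a node $s'\equiv_j\kappa(\epsilon)$ equals $\kappa(w')$ for some $w'\sim_j\epsilon$ in $M$, and $w'$ labels the required path. If $e\in\Gamma_j$ and $s'\equiv_j\kappa(we)$, then $s'=\kappa(vz)$ with $vz\in M$, $v\sim_j w$ and $z\sim_j e$. The word $z$ labels a path from $\kappa(v)\equiv_j\kappa(w)$ to $s'$.

For (R5), let $we\in M$ and $s\equiv_m\kappa(w)$. Then $s=\kappa(w')$ for some $w'\sim_m w$ in $M$. If $\delta(\st(s),e)$ is defined, then $w'e\in M$ by (N), and $\kappa(w'e)\equiv_m\kappa(we)$.\qed
\end{proof}

\section{Ordered Observations}

We now establish the decidable side of the classification.

\begin{theorem}\label{theo:ordered}
For ordered instances of height $h$, the opacity control problem is decidable in $h$-fold exponential time. If there is a solution, then $\Mmax$ is regular, and a non-deterministic automaton for it can be built within the same time. It is enforced by a finite-state supervisor whose decisions depend only on her current knowledge.
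\end{theorem}

The attackers who see more than the supervisor need not form a chain, so we deal with them first.

\subsection{Attackers Who See More Than the Supervisor}

\begin{lemma}\label{lemma:above}
At the cost of one exponential in the size of the plant, all attackers with $O_0\subsetneq O_i\subsetneq\Sigma$ can be replaced by attackers who observe $\Sigma$, without changing the solutions.
\end{lemma}

\begin{proof}
For such an attacker let $E_i(w)=\{\delta(w')\mid w'\in L,\ \pi_i(w')=\pi_i(w)\}$. The subset construction gives a deterministic automaton computing $E_i$. If $w$ lies in a closed loop, then so does every $w'$ in this definition, by (N). Hence (O) holds for $i$ exactly when $E_i(w)\not\subseteq S_i$ for all $w$ in the closed loop. Take the product of $G$ with all these automata. Let attacker $i$ observe $\Sigma$, and give him as secret the states in which $E_i\subseteq S_i$.\qed
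\end{proof}

\subsection{Proof of Theorem~\ref{theo:ordered}}

After Lemma~\ref{lemma:above}, the observations form a chain as in Section~\ref{section:arena}. Since $|D_j|\leq|D_{j-1}|\cdot2^{|D_{j-1}|}$, the size of the knowledge arena is exponential in the original instance with as many iterations as its height.

Start with all nodes, all edges, and all nodes with state $q_0$ as $I$. As long as possible, delete a node that violates (R1), (R2) or (R3), together with its edges, or delete an edge that violates (R4) or (R5), or remove from $I$ a node that violates (R4). Each test is a reachability question, so the procedure is polynomial in the size of the arena. It ends with a region. Each condition only asks for the \emph{presence} of nodes, edges and paths. By induction, therefore, nothing that belongs to some region is ever deleted, and we obtain the largest region.

If its set $I$ is empty, there is no solution, by Proposition~\ref{prop:complete}. Otherwise its language is a solution by Proposition~\ref{prop:sound}, and contains every solution by Proposition~\ref{prop:complete}. So it equals $\Mmax$, which is thus regular.

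It remains to describe the supervisor. Compute $\kappa$ with respect to $\Mmax$.

\begin{fact}\label{fact:only}
If $wv\in\Mmax$, $w'\in\Mmax$ and $\kappa(w')=\kappa(w)$, then $w'v\in\Mmax$.
\end{fact}

\begin{proof}
In the region that Proposition~\ref{prop:complete} associates with $\Mmax$, the word $w'$ leads to $\kappa(w)$, where a path labelled $v$ starts. The language of this region is a solution, so it is contained in $\Mmax$.\qed
\end{proof}

After $w$, the supervisor of Lemma~\ref{lemma:closedloop} enables $e\in\Sigma_c$ exactly when $w'e\in\Mmax$ for some $w'\sim_m w$. By Facts~\ref{fact:classes} and~\ref{fact:only}, this depends only on the $\equiv_m$-class of $\kappa(w)$, which is her knowledge. This proves Theorem~\ref{theo:ordered}.

\subsection{Randomised Supervisors}

Randomisation allows us to drop the assumption $\Sigma_c\subseteq O_0$. Initially, and after each event she observes, a \defin{randomised supervisor} draws a \emph{pattern} $\gamma\subseteq\Sigma_c$. The distribution may depend on her past observations and patterns. Until her next observation, the controllable events outside $\gamma$ are disabled. The attackers know her distributions but do not see the patterns drawn. We require (O) and (B) of the set of possible runs, with the patterns recorded in them.

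\begin{corollary}
If $O_1\subseteq\dots\subseteq O_k\subseteq O_0$ and $\Sigma_c$ is arbitrary, one can decide whether a randomised supervisor enforces (O) and (B). If so, a finite-state one that only uses uniform distributions does.
\end{corollary}

\begin{proof}
Build a plant on $Q\times(2^{\Sigma_c}\cup\{\bot\})$ with initial state $(q_0,\bot)$. From $(q,\bot)$, a new event $\gamma$ leads to $(q,\gamma)$. From $(q,\gamma)$, an event $e\in\gamma\cup(\Sigma\setminus\Sigma_c)$ leads to $(\delta(q,e),\bot)$ if $e\in O_0$, and to $(\delta(q,e),\gamma)$ otherwise. Only the new events are controllable, and only the supervisor sees them. Secrets are read on the first component, and the final states are the $(q,\gamma)$ with $q\in F$ and $\gamma\neq\bot$. This instance is ordered. The supports of a successful randomised supervisor define a solution of it. Conversely, by (B), its largest solution enables at least one pattern whenever a state $(q,\bot)$ is reached. Drawing uniformly among the enabled patterns produces exactly the runs of that solution.\qed
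\end{proof}

\subsection{Complexity Lower Bound}

None of the exponentials in Theorem~\ref{theo:ordered} can be avoided.

\begin{theorem}\label{theo:lower}
For every $h\geq1$, the opacity control problem for ordered instances of height $h$ is $h$-\textsc{ExpTime}-complete, even if $O_0=\Sigma$. For unbounded height it is \textsc{Tower}-complete. For one attacker with $O_1\subseteq O_0$ it is $2$-\textsc{ExpTime}-complete.
\end{theorem}

\begin{proof}
Let $N_0=n$ and $N_{j+1}=2^{N_j}$. A language in $h$-\textsc{ExpTime} is accepted by an alternating Turing machine in space $N_{h-1}$, with $n$ polynomial in the input length \cite{CKS81}. We may assume that the input is built into the machine, that all computations halt, and that each step is determined by a universal bit followed by an existential bit. Configurations are words of length $N_{h-1}$. Each letter of the next configuration is given by a local rule, from the two bits and three adjacent letters.

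\smallskip\noindent\emph{Public events.}
For $0\leq j<h$, a \emph{datum} of rank $j$ is an event carrying $j$, an \emph{old} entry and a \emph{new} entry. Entries are configuration letters if $j=h-1$, and bits otherwise. A \emph{$0$-cell} is a word $\langle_0\,d$, with $d$ a datum of rank $0$. For $j\geq1$, a \emph{$j$-cell} is a word $\langle_j\,B\,d$, where $d$ has rank $j$ and $B$ is a $(j-1)$-block, called the \emph{address block} of the cell. A \emph{$j$-block} is a non-empty sequence of $j$-cells followed by $\#_j$, with exactly $n$ cells if $j=0$. The data of rank $j$ in a $j$-block spell its \emph{old word} and its \emph{new word}.

The \emph{address} of a $0$-cell is its position in its block, counted from $0$. The address of any other cell is the number written in binary by the old word of its address block, least significant bit first. A \emph{round} is a universal bit, an existential bit and an $(h-1)$-block. Two blocks are \emph{neighbours} if they are the blocks of consecutive rounds, or the address blocks of consecutive cells of one block.

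The plant generates sequences of rounds, and checks the following as it goes.
\begin{itemize}
\item[(a)] In an address block of $l$ cells, the new word is the old word plus one, modulo $2^l$.
\item[(b)] In a $j$-block with $j\geq1$, the first cell has address $0$. A cell is the last one exactly when the old word of its address block contains only ones.
\item[(c)] In each round the new word follows from the old word by the local rule. The first old word is the initial configuration, padded with blanks. The sequence ends with the first round whose new word is halting.
\end{itemize}
A state is final if the sequence has ended and its last new word is accepting. The universal bits are the only uncontrollable events, and $O_0=\Sigma$.

\smallskip\noindent\emph{Secret marks.}
For each $j<h$ there are two more events, $\src_j$ and $\tgt_j$, the \emph{marks} of rank $j$. Each may occur at most once, immediately before a letter $\langle_j$, and it marks the cell that starts there. The mark $\tgt_j$ may only be put on a cell later than one marked $\src_j$.

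Suppose that the last public event of a word is the datum of a $j$-cell $C$, in a block $Y$. We define two obligations of rank $j$.
\begin{itemize}
\item The \emph{step obligation} is active if $Y$ has a preceding neighbour $X$. It is met if $\tgt_j$ marks $C$, and $\src_j$ marks a cell of $X$ whose new entry is the old entry of $C$.
\item For $j<h-1$, the \emph{address obligation} is active if $Y$ is the address block of a cell marked $\tgt_{j+1}$. Let $X$ be the address block of the cell marked $\src_{j+1}$. The obligation is met if $\tgt_j$ marks $C$, and $\src_j$ marks a cell of $X$ whose old entry is the old entry of $C$.
\end{itemize}
For $j=0$, meeting an obligation also requires the two marked cells to have the same address.

Each obligation of rank $j$ has its own attacker. He observes the public events and the marks of rank greater than $j$, so he can tell whether it is active. His secret is that it is active and not met. The instance is ordered and has height $h$. The plant stores one window of the local rule, the datum marked $\src_{h-1}$, a constant number of integers up to $n$, and a constant number of bits per rank. Its size is thus $2^{O(h)}$ times a polynomial in $n$ and the size of the machine.

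\begin{fact}\label{fact:counters}
Let $M$ be a solution. For all $j<h$ and $w\in M$:
\begin{itemize}
\item[(i)] the cells of a complete $j$-block of $w$ have addresses $0,\dots,N_j-1$, in this order;
\item[(ii)] if an obligation of rank $j$ is active and met in $w$, then the two marked $j$-cells have the same address;
\item[(iii)] if $X$ and then $Y$ are complete neighbouring $j$-blocks of $w$, then the old word of $Y$ is the new word of $X$.
\end{itemize}
\end{fact}

We prove this by induction on $j$, for all $w\in M$ at once. For $j=0$, (i) and (ii) hold by construction. For $j\geq1$, (i) follows from (a), (b), and (i) and (iii) at rank $j-1$.

For (ii) with $j\geq1$, let $X$ and $Y$ be the address blocks of the cells marked $\src_j$ and $\tgt_j$, and let $C$ be a cell of $Y$. The prefix of $w$ that ends with the datum of $C$ lies in $M$, and its address obligation of rank $j-1$ is active. By (O), this obligation is met in some $w'\in M$ with the same public events and the same marks of rank $j$. By (ii) at rank $j-1$, applied to $w'$, some cell of $X$ has the address and the old entry of $C$. As $C$ is arbitrary, (i) at rank $j-1$ shows that $X$ and $Y$ have the same old word.

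For (iii), at any rank $j$, apply (O) in the same way to the step obligation at each cell $C$ of $Y$. By (ii) at rank $j$, some cell of $X$ has the address of $C$, and its new entry is the old entry of $C$. We conclude by (i). This proves Fact~\ref{fact:counters}.

\smallskip\noindent\emph{Correctness.}
Let $M$ be a solution. By Fact~\ref{fact:counters} and (c), the complete rounds of any $w\in M$ describe a computation of the machine. Let $w\in M$ be empty or end with a complete round. We show that the machine accepts from the configuration reached, by induction on the length of the longest computation from it. If the configuration is halting, it is accepting by (B). Otherwise, for each universal bit $b$ we have $wb\in M$ by (C). By (B), $wb$ extends in $M$ to the end of the round. This provides an existential bit leading to a configuration from which, by induction, the machine accepts.

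Conversely, suppose that the machine accepts, and fix a winning choice of existential bits. Take the correct encodings of all computations that follow this choice. Insert marks in all permitted ways such that, for $j\geq1$, a cell marked $\tgt_j$ has the same address as the cell marked $\src_j$. Let $M$ be the set of prefixes of the resulting words. It satisfies (P), (C), (N) and (B). Suppose that an obligation of rank $j$ is active in $w\in M$. Erase the marks of rank at most $j$, put $\tgt_j$ on $C$, and put $\src_j$ on the cell of $X$ with the address of $C$. The new word is in $M$ and looks the same to the attacker concerned. It meets a step obligation because the encoding is correct. It meets an address obligation because the two marked $(j+1)$-cells have equal addresses. Hence (O) holds.

This proves $h$-\textsc{ExpTime}-hardness. The reduction is uniform and elementary in $h$, which gives \textsc{Tower}-hardness in the sense of \cite{Sch16}. The upper bounds come from Theorem~\ref{theo:ordered}.

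\smallskip\noindent\emph{One attacker.}
Take $h=2$ and remove the two attackers of rank $0$. Make the marks of rank $0$ uncontrollable and invisible to the supervisor. Suppose that an obligation of rank $0$ is active, that $\tgt_0$ marks $C$, that $\src_0$ marks the cell of $X$ with the same address, and that the two entries to be compared differ. In this case, let the plant enter a non-final state without successors. By (N), a solution contains every placement of these marks, and by (B) none of them exposes a difference. This gives (iii) for $j=0$ and (ii) for $j=1$ directly, and the rest of Fact~\ref{fact:counters} follows as before. The language $M$ built above places no constraint on the marks of rank $0$ and never exposes a difference, so it is still a solution.\qed
\end{proof}

\section{Incomparable Observations}

We now show that Theorem~\ref{theo:ordered} covers all decidable inclusion patterns. An \defin{architecture} is a preorder $\sqsubseteq$ on $\{0,\dots,k\}$. An instance \defin{respects} it if $i\sqsubseteq j$ implies $O_i\subseteq O_j$.

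\begin{theorem}\label{theo:border}
Fix an architecture, and consider the instances that respect it. If every party $i\sqsubseteq0$ is comparable with every party, the opacity control problem is decidable. Otherwise it is $\Sigma^1_1$-complete, and the existence of a finite-state supervisor whose closed loop is a solution is $\Sigma^0_1$-complete. Both lower bounds hold with $F=Q$ and a single controllable event.
\end{theorem}

The proof rests on a simulation of paths in infinite graphs.

\subsection{Simulating a Rational Graph}

Let $A$ be an alphabet with two disjoint copies $A_x=\{x_a\mid a\in A\}$ and $A_y=\{y_a\mid a\in A\}$. For $u\in A^*$, write $x(u)$ and $y(u)$ for its copies. Each $z\in(A_x\cup A_y)^*$ describes a pair $(u_z,v_z)$, where $y(u_z)$ and $x(v_z)$ are the projections of $z$ on $A_y$ and $A_x$. A relation $R\subseteq A^+\times A^+$ is \defin{rational} if $R=\{(u_z,v_z)\mid z\in Z\}$ for a regular language $Z$.

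\begin{lemma}\label{lemma:graph}
Suppose that $i\sqsubseteq0$ and that $j$ is incomparable with $i$. From a rational relation $R$ and a word $u_0\in A^+$, one can build an instance respecting $\sqsubseteq$ that has a solution if and only if there is an infinite path $u_0\,R\,u_1\,R\,u_2\cdots$. If some such path visits only finitely many words, a finite-state supervisor suffices.
\end{lemma}

\begin{proof}
Note that $j\neq0$ and $0\not\sqsubseteq j$, since otherwise $i\sqsubseteq j$. The plant generates the prefixes of the following words:
\begin{align*}
\wstart&=\iota\;y(u_0)\;\$,\\
\wcopy(u)&=\alpha\;x_{a_1}y_{a_1}\cdots x_{a_n}y_{a_n}\;c\;\$&&\text{for }u=a_1\cdots a_n\in A^+,\\
\wstep(z)&=\beta\;z\;c\;\$&&\text{for }z\in Z.
\end{align*}
The three kinds of complete words lead to three dedicated states. We take $F=Q$ and $\Sigma_c=\{c\}$. Party $l$ observes $A_x$ if $i\sqsubseteq l$, observes $A_y$ if $j\sqsubseteq l$, and observes $c$ if $0\sqsubseteq l$. Everybody observes $\$$, and nobody observes $\iota$, $\alpha$ or $\beta$. This respects the architecture. In particular $O_j=A_y\cup\{\$\}$, party $i$ sees $A_x$ but not $A_y$, and the supervisor sees $A_x$.

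The secret of $j$ consists of the states reached by $\wstart$ and by the words $\wcopy(u)$. If $i\neq0$, the secret of $i$ is the state reached by the words $\wstep(z)$. All other secrets are empty.

Suppose that an infinite path exists, and let $U=\{u_n\mid n\geq1\}$. The supervisor enables $c$ exactly when the events of $A_x$ seen so far spell a word of $x(U)$. She is finite-state if $U$ is finite. The complete words of her closed loop are $\wstart$, the $\wcopy(u)$ with $u\in U$, and the $\wstep(z)$ with $v_z\in U$. For each $n\geq 0$ choose $z_n\in Z$ describing $(u_n,u_{n+1})$. Attacker $j$ confuses $\wstart$ with $\wstep(z_0)$, and $\wcopy(u_n)$ with $\wstep(z_n)$. If $i\neq0$, attacker $i$ confuses $\wstep(z)$ with $\wcopy(v_z)$. Incomplete words are never secret. So the closed loop is a solution.

Conversely, let $M$ be a solution. By (C) it contains $\wstart$. Suppose that $M$ contains a word that is secret for $j$ and gives him the observation $y(u)\$$. By (O), it contains some $\wstep(z)$ with $u_z=u$. We claim that $\wcopy(v_z)\in M$. If $i=0$, the supervisor cannot tell this word from $\wstep(z)$, and (N) applies. If $i\neq0$, then $\wstep(z)$ is secret for $i$. Since $v_z$ is non-empty, $\wcopy(v_z)$ is the only non-secret word that looks the same to him, and (O) applies. Now $u\,R\,v_z$, and $\wcopy(v_z)$ is secret for $j$ with observation $y(v_z)\$$. Repeating the argument from $u=u_0$ yields an infinite path.\qed
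\end{proof}

\subsection{Proof of Theorem~\ref{theo:border}}

If every party $i\sqsubseteq0$ is comparable with every party, then all instances respecting $\sqsubseteq$ are ordered, and Theorem~\ref{theo:ordered} applies. Otherwise Lemma~\ref{lemma:graph} is available.

It is $\Sigma^1_1$-hard to decide whether a non-deterministic two-counter machine, started with empty counters, has a computation that visits its initial location $\ell_0$ infinitely often \cite{AH94}. Encode a configuration $(\ell,p,q)$, together with a \emph{timer} $r$, by the word $\ell\,a^pb^qd^r$. Let $u_0$ be a fresh letter, related to every word $\ell_0d^r$. For each step of the machine from $(\ell,p,q)$ to $(\ell',p',q')$, relate $\ell\,a^pb^qd^{r+1}$ to $\ell'a^{p'}b^{q'}d^{r'}$, where $r'$ is arbitrary if $\ell'=\ell_0$ and $r'=r$ otherwise. This relation is rational, since the counters change by at most one.

An infinite path must reset the timer infinitely often. Conversely, a computation that keeps returning to $\ell_0$ gives an infinite path, by setting the timer to the number of steps until the next return. So the problem is $\Sigma^1_1$-hard. It lies in $\Sigma^1_1$, because the five conditions on $M$ are arithmetical.

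For finite-state supervisors, take a deterministic two-counter machine. Use the same relation, except that $r'=r$ at every step and that each word with a halting location is related to itself. If the machine halts, a large enough initial timer gives an eventually constant path, and hence a finite-state supervisor. If it does not halt, there is no infinite path, and hence no solution at all. So this problem is $\Sigma^0_1$-hard \cite{Min67}. It lies in $\Sigma^0_1$, because one can enumerate the finite-state supervisors and check (O) and (B) for each. This proves Theorem~\ref{theo:border}.

\medskip
The construction also covers concurrent secrets under full control. Take two attackers $i$ and $j$ as in Lemma~\ref{lemma:graph}, and let $\Sigma_c=O_0=\Sigma$. The closed loop built from an infinite path is still a solution, and the converse used (C) only to obtain $\wstart\in M$. Hence $\wstart\in\Mmax$ if and only if an infinite path exists. Even deciding whether the optimal control allows a given run is therefore $\Sigma^1_1$-hard.

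\section{Discussion}

We have classified the architectures for which opacity can be enforced algorithmically against attackers who know the supervisor. When the observations are ordered, it suffices to allow everything that keeps a justified knowledge in the largest region. When a party who sees no more than the supervisor is incomparable with an attacker, each alibi can create the need for another one, and these chains simulate arbitrary computations.

Two questions are not answered here. The first concerns \emph{deterministic} supervisors who control events they do not observe. Theorem~\ref{theo:border} still gives undecidability for the non-ordered architectures. For the others, solutions are no longer closed under union, and our algorithm applies only to randomised supervisors facing a chain of less informed attackers. The second concerns the case $F=Q$. Theorems~\ref{theo:ordered} and~\ref{theo:border} hold in that case, but our proof of Theorem~\ref{theo:lower} uses the non-blocking condition.

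Finally, our algorithm builds the whole knowledge arena. A symbolic version, or one that explores only the nodes it needs, would be necessary for practical use beyond the first levels.

\end{document}
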